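\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the local central limit theorem for triangle counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara\'ujo and Mattos established a local central limit theorem for the number of triangles in $G(n,p)$ when $4n^{-1/2}<p<1/2$, with error term $n^{-1/2+o(1)}p^{1/2}$. We give a short, self-contained proof of their theorem, with the smaller error term $O(n^{-1}p^{-1/2})$. The same bound holds in the $\ell_1$-distance. The main step is to resample the edges inside disjoint sets of vertices, whose size depends on the frequency. The proof uses no concentration inequality and no moment higher than the second.
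\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the number of triangles in the binomial random graph $G=G(n,p)$, and write $\mu=\E X$, $\sigma^2=\Var X$ and $X^*=(X-\mu)/\sigma$. By a theorem of Ruci\'nski~\cite{Ruc}, $X^*$ is asymptotically normal exactly when $np\to\infty$ and $n^2(1-p)\to\infty$. For $n^{-1/2}\le p\le 1/2$, its distance from the standard normal law is $O(1/(n\sqrt p))$. This is due to Barbour, Karo\'nski and Ruci\'nski~\cite{BKR} for the Wasserstein metric and to R\"ollin~\cite{Rol} for the Kolmogorov metric.

A local central limit theorem makes the finer assertion that the individual probabilities $\P(X=k)$ follow the normal density. R\"ollin and Ross~\cite{RR} proved one for $n^{-1}\ll p=O(n^{-1/2})$. Gilmer and Kopparty~\cite{GK} proved one for constant $p$, and conjectured an extension to all connected graphs and all densities at which the central limit theorem holds. The remaining sparse range for triangles was treated by Ara\'ujo and Mattos~\cite{AM}. Their main theorem states that the supremum in~\eqref{eq:main} below is $O(n^{-1/2+\eps}p^{1/2})$ for every fixed $\eps>0$ and all $p\in(4n^{-1/2},1/2)$.

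We give a simpler proof of this theorem, in a stronger form. Let $\N(x)=e^{-x^2/2}/\sqrt{2\pi}$, and let $\LL=(\mathbb Z-\mu)/\sigma$, a lattice containing the support of $X^*$. Implied constants are absolute unless a bound involves $\eps$.

\begin{theorem}\label{thm:main}
If $4n^{-1/2}\le p\le 1/2$, then
\begin{equation}\label{eq:main}
\sup_{x\in\LL}\big|\N(x)-\sigma\,\P(X^*=x)\big|=O\Big(\frac1{n\sqrt p}\Big).
\end{equation}
\end{theorem}

Since $1/(n\sqrt p)\le n^{-1/2}p^{1/2}$ in this range, Theorem~\ref{thm:main} contains the main theorem of~\cite{AM}. A few more lines strengthen the $\ell_1$-estimate of that paper in the same way.

\begin{theorem}\label{thm:l1}
If $4n^{-1/2}\le p\le 1/2$, then
\[
\sum_{x\in\LL}\Big|\frac{\N(x)}{\sigma}-\P(X^*=x)\Big|=O\Big(\frac1{n\sqrt p}\Big).
\]
\end{theorem}

For constant $p$, quantitative local limit theorems were found by Berkowitz for triangles~\cite{Ber1} and cliques~\cite{Ber2}, and by Sah and Sawhney~\cite{SS} for connected graphs. Cohen Antonir, Hoshen and Zhukovskii~\cite{CHZ} recently settled the case of cliques for all $p\le1/2$ above the appearance threshold. For triangles in our range, their bounds give the error term $O(n^{-1+\eps}p^{-1/2})$.

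Both~\cite{AM} and~\cite{CHZ} quote~\cite{BKR} at low frequencies, and treat higher frequencies by repeated decoupling together with concentration inequalities and higher moments. Here one resampling inequality serves at every frequency. It reduces the decay of the characteristic function to a bound of constant size for a single set of vertices, and two variance computations give that bound. No earlier result on subgraph counts is used.

Section~\ref{sec:overview} deduces Theorems~\ref{thm:main} and~\ref{thm:l1} from two estimates on characteristic functions and explains where the ideas come from. Section~\ref{sec:tools} collects three standard inequalities, and the two estimates are proved in Sections~\ref{sec:stein} and~\ref{sec:resample}.

\section{Proof of main results and overview}\label{sec:overview}

From now on $4n^{-1/2}\le p\le1/2$ and $q=1-p$. We may assume that $n$ is large, as bounded $n$ only affects the constants. Summing covariances over pairs of triangles that share an edge gives
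\begin{equation}\label{eq:var}
\sigma^2=\binom n3(p^3-p^6)+\binom n2(n-2)(n-3)(p^5-p^6)=\Theta(n^4p^5),
\end{equation}
and also $\sigma\le n^2$. For $S\subseteq[n]$, let $\F_S$ be the $\sigma$-algebra generated by the edges with at least one endpoint in $S$. Define
\[
\varphi(t)=\E e^{itX^*}\qquad\text{and}\qquad
\rho(t)=\max_{|S|=4}\big\|\E\big(e^{itX/\sigma}\mid\F_S\big)\big\|_\infty .
\]
The first estimate says that $\varphi$ nearly satisfies the differential equation of $e^{-t^2/2}$, with an error proportional to $\rho$. The second says that $\rho$ decays quickly.

\begin{theorem}\label{thm:stein}
For every $t\in\mathbb R$ we have $|\varphi'(t)+t\varphi(t)|\le 36\,np^2\sigma^{-1}t^2\rho(t)$.
\end{theorem}

\begin{theorem}\label{thm:decay}
There are absolute constants $C,c>0$ such that $\rho(t)\le C\exp(-c|t|^{1/4})$ whenever $|t|\le\pi\sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
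Put $\eta=1/(n\sqrt p)$ and $g(t)=\varphi(t)-e^{-t^2/2}$. By~\eqref{eq:var} we have $np^2/\sigma=O(\eta)$, so Theorems~\ref{thm:stein} and~\ref{thm:decay} give
\begin{equation}\label{eq:ode}
g'(t)+tg(t)=O\big(\eta(1+|t|)^{-2}\big)\qquad\text{for }|t|\le\pi\sigma.
\end{equation}
As $g(0)=0$, we have $g(t)=\int_0^te^{(u^2-t^2)/2}\big(g'(u)+ug(u)\big)\,du$. For $0\le u\le t$ we use $t^2-u^2\ge(t-u)^2$ and $1+t\le(1+u)(1+t-u)$. Since $\int_0^\infty(1+y)^2e^{-y^2/2}\,dy$ is finite and $g(-t)=\overline{g(t)}$, this yields
\begin{equation}\label{eq:g}
g(t)=O\big(\eta(1+|t|)^{-2}\big)\qquad\text{for }|t|\le\pi\sigma.
\end{equation}
By Fourier inversion, on the lattice for $X^*$ and on the line for $\N$, every $x\in\LL$ satisfies
\[
\sigma\,\P(X^*=x)-\N(x)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{-itx}g(t)\,dt-\frac1{2\pi}\int_{|t|>\pi\sigma}e^{-itx-t^2/2}\,dt.
\]
The first term is $O(\eta)$ by~\eqref{eq:g}, and the second is $O(1/\sigma)=O(\eta)$.
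\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
We use the classical Carlson--Beurling argument. Let $a_x=\P(X^*=x)-\N(x)/\sigma$ and $A(t)=\sum_{x\in\LL}a_xe^{itx}$. By Poisson summation,
\[
A(t)=g(t)-\sum_{j\in\mathbb Z\setminus\{0\}}e^{2\pi ij\mu}e^{-(t+2\pi j\sigma)^2/2}.
\]
For $|t|\le\pi\sigma$, the last sum and its derivative are $O(e^{-\sigma})$, while $g(t)$ and $g'(t)$ are $O(\eta/(1+|t|))$ by~\eqref{eq:ode} and~\eqref{eq:g}. Parseval's identity therefore gives
\[
2\pi\sigma\sum_{x\in\LL}(1+x^2)a_x^2=\int_{-\pi\sigma}^{\pi\sigma}\big(|A(t)|^2+|A'(t)|^2\big)\,dt=O(\eta^2).
\]
As $\sum_{x\in\LL}(1+x^2)^{-1}=O(\sigma)$, the Cauchy--Schwarz inequality gives $\sum_x|a_x|=O(\eta)$.
\end{proof}

\subsection{Proof overview}

Theorem~\ref{thm:stein} is an instance of Tikhomirov's version~\cite{Tik} of Stein's method, applied to the decomposition of~\cite{BKR}; R\"ollin~\cite{Rol} used this combination for triangles. Each error term depends only on the edges at four vertices, and conditioning on those edges produces the factor $\rho(t)$. Conditional smoothness plays a similar role in~\cite{Rol08}. This factor is what allows us to integrate over all frequencies at once.\footnote{The Wasserstein bound of~\cite{BKR} gives $g(t)=O(\eta|t|)$, whose integral over $[-K,K]$ is $O(\eta K^2)$, as in~\cite{CHZ}. The factor $|t|$ appears to be missing from Section~4 of the arXiv version of~\cite{AM}. Our proof does not use that step.}

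For Theorem~\ref{thm:decay}, take $r$ disjoint sets of $k$ vertices and reveal every edge that lies inside none of them. No triangle has edges inside two of the sets, so $X$ becomes a sum of $r$ independent terms. Their characteristic functions depend on the revealed edges, but each revealed edge affects at most two of them, so they can be separated by Cauchy--Schwarz. To get a bound $e^{-\Omega(r)}$, it then suffices that resampling the edges inside one set moves $e^{i\theta X}$ by a constant amount in mean square, where $\theta=t/\sigma$. Let $\lambda\approx np^2$ be the typical codegree. If $\theta\le1/\lambda$, we choose $k$ so that about $(\theta\lambda)^{-2}$ edges change, and the fluctuation of the number of edges is enough. If $\theta\ge1/\lambda$, we let about $1/\theta$ edges change, and use the randomness of their common neighbours.

Several ingredients of this plan are borrowed. Revealing most of the graph, and comparing two independent copies, go back to~\cite{GK} and were developed in~\cite{Ber2}. The comparison with the linear part of $X$ is from~\cite{Ber1}, and a vertex set whose size varies with the frequency is central to~\cite{AM}. The step that we have not found in earlier work on this problem is the product inequality of Lemma~\ref{lem:product}.

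\section{Toolbox}\label{sec:tools}

The three facts below are well known, and we include their short proofs. The first is a special case of Finner's inequality~\cite{Fin}.

\begin{lemma}\label{lem:finner}
Let $f_1,\dots,f_r$ be non-negative functions of finitely many independent Bernoulli variables. If each variable occurs in at most two of the functions, then $\E\prod_jf_j\le\prod_j(\E f_j^2)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\E_y$ denote the average over one variable $y$, and put $\tilde f_j=(\E_yf_j^2)^{1/2}$. At most two factors involve $y$, so $\E_y\prod_jf_j\le\prod_j\tilde f_j$ by Cauchy--Schwarz. The $\tilde f_j$ satisfy the hypothesis with one variable fewer, and $\E\tilde f_j^2=\E f_j^2$. Now use induction.
\end{proof}

Next, let $F$ be a real function of independent $p$-Bernoulli variables $x_1,\dots,x_N$, and let $\partial_jF$ be the change in $F$ when $x_j$ goes from $0$ to $1$. In the expansion $F=\sum_Jc_J\prod_{j\in J}(x_j-p)$ the terms are orthogonal, so
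\begin{equation}\label{eq:parseval}
\Var F=\sum_{J\ne\emptyset}c_J^2(pq)^{|J|}.
\end{equation}

\begin{lemma}[Efron--Stein inequality~\cite{ES}]\label{lem:ES}
We have $\Var F\le pq\sum_j\E(\partial_jF)^2$.
\end{lemma}

\begin{proof}
The right-hand side equals $\sum_J|J|\,c_J^2(pq)^{|J|}$.
\end{proof}

\begin{lemma}\label{lem:char}
If $\theta>0$ and a random variable $Z$ takes values in an interval of length at most $\pi/\theta$, then $|\E e^{i\theta Z}|\le\exp(-\theta^2\Var(Z)/5)$.
\end{lemma}

\begin{proof}
Let $Z'$ be an independent copy of $Z$. As $\cos z\le1-z^2/5$ for $|z|\le\pi$, we have $|\E e^{i\theta Z}|^2=\E\cos(\theta(Z-Z'))\le1-\frac25\theta^2\Var Z$.
\end{proof}

\section{Stein's method}\label{sec:stein}

For a triangle $T$ of $K_n$, let $I_T$ be the indicator that $T\subseteq G$. Write $T\sim T'$ if $T$ and $T'$ share an edge, allowing $T=T'$, and put $Y_T=\sum_{T'\sim T}I_{T'}$ and $\xi_{T,T'}=(I_T-p^3)I_{T'}$. For $T\sim T'$ we have $\E\xi_{T,T'}\ge p^5-p^6\ge p^6$ and $\E|\xi_{T,T'}|\le\E\xi_{T,T'}+2p^6$. Hence, summing over ordered pairs,
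\begin{equation}\label{eq:xi}
\sum_{T\sim T'}\E\xi_{T,T'}=\sigma^2\qquad\text{and}\qquad\sum_{T\sim T'}\E|\xi_{T,T'}|\le3\sigma^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
Let $\theta=t/\sigma$. Since $X-Y_T$ is independent of $I_T$,
\begin{align*}
\E\big[(X-\mu)e^{i\theta X}\big]&=\sum_T\E\big[(I_T-p^3)\big(e^{i\theta X}-e^{i\theta(X-Y_T)}\big)\big]\\
&=i\theta\sum_{T\sim T'}\int_0^1\E\big[\xi_{T,T'}\,e^{i\theta(X-uY_T)}\big]\,du.
\end{align*}
Subtract $i\theta\sigma^2\E e^{i\theta X}$ from both sides and multiply by $ie^{-i\theta\mu}/\sigma$. By the identity in~\eqref{eq:xi}, the result is
\begin{equation}\label{eq:identity}
\varphi'(t)+t\varphi(t)=-\frac{\theta e^{-i\theta\mu}}{\sigma}\sum_{T\sim T'}\int_0^1\E\big[\big(\xi_{T,T'}\,e^{-i\theta uY_T}-\E\xi_{T,T'}\big)e^{i\theta X}\big]\,du.
\end{equation}

Fix $T\sim T'$ and $u\in[0,1]$, write $\xi=\xi_{T,T'}$, and let $S$ be a set of four vertices containing those of $T\cup T'$. Let $Z$ count the triangles of $G$ that share an edge with $T\cup T'$. Then $X-Z$ is independent of $\xi$, so $\E[(\xi-\E\xi)e^{i\theta(X-Z)}]=0$. Subtracting this, we see that the integrand in~\eqref{eq:identity} equals $\E[We^{i\theta X}]$, where
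\[
W=\xi\big(e^{-i\theta uY_T}-e^{-i\theta Z}\big)-(\E\xi)\big(1-e^{-i\theta Z}\big).
\]
Every triangle that shares an edge with $T\cup T'$ has at least two vertices in $S$. Thus $W$ is $\F_S$-measurable, and $|\E[We^{i\theta X}]|\le\rho(t)\,\E|W|$.

As $0\le uY_T\le Z$, we have $|W|\le|\theta|(|\xi|+\E|\xi|)Z$. Given the edges of $T\cup T'$, which determine $\xi$, the expectation of $Z$ is at most $4+5np^2\le6np^2$. Indeed, four triangles lie inside $S$, and each of the at most $5n$ other candidates needs two edges that leave $S$. Therefore $\E|W|\le12np^2|\theta|\,\E|\xi|$. By~\eqref{eq:xi}, the right-hand side of~\eqref{eq:identity} has modulus at most $36np^2\theta^2\sigma\rho(t)$, as claimed.
\end{proof}

\section{Resampling inside disjoint sets}\label{sec:resample}

We now prove Theorem~\ref{thm:decay}. Fix $\theta\in(0,\pi]$, a set $S$ of four vertices, and an outcome for all the edges that meet $S$. \emph{All probabilities in this section are conditional on this outcome.} Put
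\[
V=[n]\setminus S\qquad\text{and}\qquad\lambda=(n-6)p^2,
\]
so that $\lambda\ge15$ for large $n$.

\subsection{A product inequality}

Given $U\subseteq V$, obtain $G'$ from $G$ by independently resampling the edges with both endpoints in $U$. Let $x_e$ and $x'_e$ be the edge indicators of $G$ and $G'$, and define
\[
\Delta=X(G)-X(G')\qquad\text{and}\qquad\delta(U)=\E\big(1-\cos(\theta\Delta)\big).
\]

\begin{lemma}\label{lem:product}
If $U_1,\dots,U_r\subseteq V$ are disjoint, then $|\E e^{i\theta X}|^2\le\prod_{j}\big(1-\delta(U_j)\big)$.
\end{lemma}

\begin{proof}
Let $X_j$ count the triangles with at least two vertices in $U_j$. No triangle is counted twice, and $X_j$ depends only on the edges that meet $U_j$. Reveal all the edges that lie inside none of the sets $U_j$. This determines $X-\sum_jX_j$ and makes $X_1,\dots,X_r$ independent. Hence
\[
|\E e^{i\theta X}|\le\E\prod_jf_j,\qquad\text{where }f_j=\big|\E\big(e^{i\theta X_j}\mid\text{revealed edges}\big)\big|.
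\]
The function $f_j$ depends only on the edges with exactly one endpoint in $U_j$. Each edge therefore occurs in at most two of the $f_j$, and Lemma~\ref{lem:finner} applies. Finally, when $U_j$ is resampled we have $\Delta=X_j(G)-X_j(G')$. Given the revealed edges, these two terms are independent and identically distributed, so $\E f_j^2=\E\cos(\theta\Delta)=1-\delta(U_j)$.
\end{proof}

If $|U|=k$, the expected number of edges on which $G$ and $G'$ differ is $m=2pq\binom k2$. For $M\ge1/2$, let $k(M)$ be the largest $k$ with $m\le M$; note that $k(M)\ge2$. Since $\binom{k+1}2\le3\binom k2$ and $k^2\le4\binom k2$ for $k\ge2$, the choice $k=k(M)$ satisfies
\begin{equation}\label{eq:k}
M/3\le m\le M\qquad\text{and}\qquad k\le2\sqrt{M/p}.
\end{equation}

\subsection{The role of the edge count in the regime $\theta\le1/\lambda$}

\begin{lemma}\label{lem:small}
Let $\theta\le1/\lambda$ and $M=(\theta\lambda)^{-2}$. If $U\subseteq V$ has size $k(M)$, then $\delta(U)\ge10^{-3}$.
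\end{lemma}

\begin{proof}
Put $s=m\theta^2\lambda^2$, so that $1/3\le s\le1$ by~\eqref{eq:k}. For a pair $e\subseteq U$, the difference $D_e=\partial_eX$ is the number of common neighbours of the endpoints of $e$. It is a $\operatorname{Bin}(n-6,p^2)$ variable plus a constant between $0$ and $4$, which comes from $S$. Thus $\lambda_e:=\E D_e\in[\lambda,\lambda+4]$ and $\Var D_e\le\lambda$. Let $F=X-\sum_{e\subseteq U}\lambda_ex_e$, and write $\Delta=L+R$ with
\[
L=\sum_{e\subseteq U}\lambda_e(x_e-x'_e)\qquad\text{and}\qquad R=F(G)-F(G').
\]
As $\lambda_e\le\pi/\theta$, Lemma~\ref{lem:char} gives
\[
\E\cos(\theta L)=\prod_{e\subseteq U}\big|\E e^{i\theta\lambda_ex_e}\big|^2\le e^{-s/5}\le1-\frac s{10}.
\]
Applying Lemma~\ref{lem:ES} to $F$, conditionally on the edges not inside $U$, we get
\[
\theta^2\,\E R^2\le2pq\,\theta^2\sum_{e\subseteq U}\E(D_e-\lambda_e)^2\le\theta^2m\lambda=\frac s\lambda\le\frac s{15}.
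\]
Squaring $|e^{i\theta L}-1|\le|e^{i\theta\Delta}-1|+\theta|R|$ shows that $1-\cos(\theta L)\le2(1-\cos(\theta\Delta))+\theta^2R^2$. Taking expectations, we conclude that $2\delta(U)\ge s/10-s/15\ge1/90$.
\end{proof}

\subsection{The role of common neighbours in the regime $1/\lambda\le\theta\le\pi$}

\begin{lemma}\label{lem:large}
Let $1/\lambda\le\theta\le\pi$, $B=\lfloor\pi/\theta\rfloor$ and $M=B/2$. Then $k(M)\le2\sqrt n$, and if $U\subseteq V$ has size $k(M)$, then $\delta(U)\ge10^{-3}$.
\end{lemma}

\begin{proof}
We have $M/p\le\pi\lambda/(2p)\le n$, so $k(M)\le2\sqrt n$ by~\eqref{eq:k}. In particular $|V\setminus U|\ge n/2$. Reveal $x_e$ and $x'_e$ for all $e\subseteq U$, and let $h$ be the number of pairs with $x_e\ne x'_e$. Then $\Delta$ is a constant plus the sum, over $w\in V\setminus U$, of the independent variables
\[
Z_w=\sum_{\{a,b\}\subseteq U}(x_{ab}-x'_{ab})\,x_{aw}x_{bw}.
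\]
Each $Z_w$ is a sum of $h$ distinct quadratic monomials with coefficients $\pm1$. So it takes values in an interval of length $h$, and the terms of degree two in~\eqref{eq:parseval} show that its variance is at least $hp^2q^2\ge hp^2/4$. If $h\le B$, then Lemma~\ref{lem:char} and $\theta np^2\ge\theta\lambda\ge1$ give
\[
\big|\E\big(e^{i\theta\Delta}\mid\text{revealed edges}\big)\big|\le\exp\Big(-\frac{\theta^2hnp^2}{40}\Big)\le e^{-\theta h/40}\le1-\frac{\theta h}{80}.
\]
Hence $\delta(U)\ge\frac\theta{80}\E(h\mathbf 1_{h\le B})$. As $h$ and $B$ are integers, $h\mathbf 1_{h\le B}\ge h-h(h-1)/B$. Moreover, $h$ is binomial with mean $m$, and $B/6\le m\le B/2$ by~\eqref{eq:k}. Therefore
\[
\E(h\mathbf 1_{h\le B})\ge m-\frac{m^2}B\ge\frac m2\ge\frac B{12}.
\]
Since $\theta B\ge\pi/2>1$, we obtain $\delta(U)\ge1/960$.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
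As $\rho$ is even and at most $1$, we may assume that $1\le t\le\pi\sigma$. Set $\theta=t/\sigma$, and let $k=k(M)$ be given by Lemma~\ref{lem:small} or Lemma~\ref{lem:large}, according to the value of $\theta$. The set $V$ contains $r=\lfloor(n-4)/k\rfloor\ge n/(2k)-1$ disjoint sets of size $k$ (possibly $r=0$), and Lemma~\ref{lem:product} gives
\[
|\E e^{i\theta X}|\le(1-10^{-3})^{r/2}\le e^{-r/2000}.
\]
In the first case, $n/k\ge\theta\lambda n\sqrt p/2=\Omega(t)$ by~\eqref{eq:k} and~\eqref{eq:var}. In the second, $n/k\ge\sqrt n/2$. Since $1\le t\le\pi n^2$, both bounds are $\Omega(t^{1/4})$. They do not depend on $S$ or on the outcome of the edges that meet $S$, so the theorem follows.
\end{proof}

\end{document}
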